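\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\vp}{\varphi}
\newcommand{\tH}{\widetilde H}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{Representations of random Weil groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
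Let $\vp$ be a Haar-random automorphism of a finitely generated free pro-$p$ group $F$. Litt asked whether $F\rtimes\langle\vp\rangle$ has two properties of the Weil group of a curve over a finite field: finiteness of geometric monodromy for representations in characteristic $p$, as in de Jong's conjecture, and cohomological rigidity of irreducible $p$-adic representations.

We prove that with probability one both properties hold, for all representations at once. The same is true for free profinite groups. We deduce a finiteness theorem for irreducible $p$-adic representations and a lifting theorem for representations over finite fields.
\end{abstract}

\maketitle

\section{Introduction.}

Let $p$ be a prime, let $\Sigma$ be a set of primes containing $p$, and let $F$ be the free pro-$\Sigma$ group on generators $x_1,\dots,x_r$, where $r\geq1$. Thus $F$ is a free pro-$p$ group if $\Sigma=\{p\}$, and a free profinite group if $\Sigma$ contains all primes. The group $A=\Aut(F)$ is profinite. We denote its Haar probability measure by $\mu$.

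\begin{df}
For $\vp\in A$, the {\bf Weil group} $W_\vp$ is the semidirect product of $F$ with a discrete infinite cyclic group $\langle\tau\rangle$, where $\tau f\tau^{-1}=\vp(f)$ for $f\in F$.
\end{df}

Here $F$ imitates the geometric fundamental group of a curve over a finite field, and $\vp$ imitates the Frobenius. For actual curves the following is known.

\begin{thm}\label{known}
Let $X$ be a smooth projective geometrically connected curve over a finite field of characteristic different from $p$.

{\rm (a) (\cite{Ga}).} If $p$ is odd, every continuous representation of $\pi_1(X)$ over a local field of characteristic $p$ has finite image on the geometric fundamental group.

{\rm (b) (\cite{La,De}).} If $\rho$ is an irreducible continuous representation of $\pi_1(X)$ over $\Qb$, then the Frobenius has no nonzero invariants in $H^1(\overline X,\rho\otimes\rho^\vee)$.
\end{thm}

Part (a) was conjectured by de Jong, who proved it in rank at most two, \cite{dJ}. Both parts rest on the Langlands correspondence. In order to find out whether they express something special about the Frobenius, D.~Litt posed two problems for $\Sigma=\{p\}$, see \cite[Section 1.2]{GW}.

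\begin{prob}\label{p1}
For random $\vp$, does every irreducible continuous representation $W_\vp\to\GL_n(\F_p((t)))$ have finite image on $F$?
\end{prob}

\begin{prob}\label{p2}
Is it true for almost every $\vp$ that $H^1(F,\rho\otimes\rho^\vee)^\vp=0$, where $\rho$ is an irreducible continuous representation of $W_\vp$ over a finite extension of $\Q_p$?
\end{prob}

We answer both questions affirmatively, for all $p$, $\Sigma$ and $r$. Outside a single null subset of $A$ the conclusions hold for all representations, of all dimensions and over all the coefficient fields in question. Some exceptional set is necessary, since both conclusions fail in dimension one when $\vp$ is the identity.

The idea of replacing the Frobenius by a Haar-random element goes back to Friedman and Washington, \cite{FW}. Boston and Ellenberg, \cite{BE}, applied it to automorphisms of free pro-$p$ groups. The closest almost sure statements known to us concern random models for unramified Galois groups. Ahlqvist and Pink, \cite[Section 5]{AP}, show that a certain countable family of infinite $p$-adic analytic groups has measure zero, and Shusterman and Zimmerman, \cite[Section 5]{SZ}, give a condition under which all open subgroups almost surely have finite abelianization. We know of no earlier solution of either of Litt's problems.

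The material is arranged as follows.

Section \ref{s2} fixes the terminology and collects some facts about compact $p$-adic Lie groups.

Section \ref{s3} derives two estimates for $\mu$ from Gasch\"utz's lemma.

In Section \ref{s4} we solve Problem \ref{p2}. We attach a $p$-adic weight to each eigenvalue on $H^1$, and shift all weights simultaneously by an automorphism of $F$ which acts on $H^1$ as a scalar.

In Section \ref{s5} we solve Problem \ref{p1}. A first moment estimate shows that almost surely there are only countably many $\vp$-invariant representations with large image. In characteristic $p$, the automorphisms of the coefficient field turn one such representation into uncountably many. A theorem of Pink reduces the problem to the case of large image.

Section \ref{s6} contains the applications to finiteness and lifting.

\section{Terminology.}\label{s2}

\subsection{Groups and representations.}
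Homomorphisms, cocycles and representations are continuous, and representations are finite-dimensional. Generation of profinite groups is meant topologically. Local fields are non-archimedean, and a representation over $\Qb$ is one defined over a finite extension of $\Q_p$. We write $\inn(f)$ for the automorphism $x\mapsto fxf^{-1}$. By a {\it word} we mean an element of the abstract subgroup generated by $x_1,\dots,x_r$. The open characteristic subgroups of $F$ form a base of neighbourhoods of $1$, and each of them is generated by finitely many words.

If $V$ is a representation of $W_\vp$, then $W_\vp$ acts on $H^1(F,V)$ by $(yc)(f)=y\,c(y^{-1}fy)$. The subgroup $F$ acts trivially, and the action of $\vp$ means that of $\tau$.

One may prefer to define the Weil group with a procyclic group in place of $\langle\tau\rangle$. The group $W_\vp$ has dense image in that variant, so our answers to Problems \ref{p1} and \ref{p2} apply to it as well.

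\subsection{Weights.}
For $\lambda\in\Qb^{\times}$ choose a finite extension $E/\Q_p$ containing $\lambda$ and put
\[
\wt(\lambda)=\frac{\log N_{E/\Q_p}(\lambda)}{[E:\Q_p]}\in\Q_p,
\]
where $\log$ is the $p$-adic logarithm with $\log p=0$. This {\it weight} does not depend on $E$. It is a Galois invariant homomorphism, it vanishes on roots of unity, and it is continuous on each $E^\times$. Let $\Omega\subset\Q_p$ be the set of weights of the nonzero numbers which are algebraic over $\Q$. It is countable and contains $0$.

For an $n$-dimensional representation $\rho$ of $W_\vp$ over a finite extension of $\Q_p$ we put $\wt(\rho)=\wt(\det\rho(\tau))/n$.

\subsection{Semisimple compact groups.}

\begin{df}
A profinite group is called {\bf semisimple} if it is a $p$-adic Lie group whose Lie algebra is semisimple. Finite groups are included.
\end{df}

The following facts are standard consequences of $p$-adic Lie theory, for which we refer to \cite{DDMS}.

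\begin{prop}\label{lie}
Let $\Gamma$ be a semisimple profinite group.

{\rm (a)} The centre, the abelianization and the outer automorphism group of $\Gamma$ are finite.

{\rm (b)} The representations $M$ of $\Gamma$ over $\Q_p$ are completely reducible, satisfy $H^1(\Gamma,M)=0$, and fall into countably many isomorphism classes.

{\rm (c)} There are countably many possibilities for $\Gamma$ up to isomorphism.
\end{prop}

\begin{proof}
Let $\g$ be the Lie algebra of $\Gamma$, and let $\Gamma_0$ be an open characteristic uniform subgroup.

(a) The centre and the abelianization are compact with zero Lie algebra. In particular the torsion-free group $\Gamma_0$ has trivial centre. The image of $\Aut(\Gamma)$ in $\Aut(\g)$ preserves the lattice $\log\Gamma_0$, and $\Ad(\Gamma)$ is open in $\Aut(\g)$ because all derivations of $\g$ are inner. So $\Ad(\Gamma)$ has finite index in this image. An automorphism $\alpha$ which is trivial on $\g$ is trivial on $\Gamma_0$. If it is also trivial on $\Gamma/\Gamma_0$, then each $\gamma^{-1}\alpha(\gamma)$ lies in the centre of $\Gamma_0$, so $\alpha=1$. Thus $\Aut(\Gamma)\to\Aut(\g)$ has finite kernel, and $\Out(\Gamma)$ is finite.

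(b) Complete reducibility follows from Weyl's theorem and averaging over a finite quotient. It implies $H^1(\Gamma,M)=0$. The algebra $\g$ has countably many representations up to isomorphism, and $M$ is given on some open subgroup by exponentiating one of them. An irreducible $M$ is then one of the finitely many constituents of the representation induced from that subgroup.

(c) There are countably many semisimple Lie algebras over $\Q_p$, by \cite[III.4]{Se2}, and countably many lattices in each. Hence there are countably many $\Gamma_0$. The group $\Gamma$ embeds in $\Aut(\Gamma_0)\times\Gamma/\Gamma_0$, and its image contains the group of inner automorphisms of $\Gamma_0$, which has finite index by (a).
\end{proof}

\section{The Haar measure on $\Aut(F)$.}\label{s3}

\subsection{Transitivity on surjections.}
Gasch\"utz's lemma, \cite[Proposition 2.5.4]{RZ}, says that a generating $r$-tuple of a quotient of an $r$-generated profinite group lifts to a generating $r$-tuple. Surjective endomorphisms of $F$ are automorphisms, so one obtains the following well-known statement, cf.\ \cite[Proposition 7.3]{Lu}.

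\begin{thm}\label{gas}
If $\alpha,\beta:F\to\Gamma$ are surjections onto a profinite group, then $\alpha\psi=\beta$ for some $\psi\in A$.
\end{thm}

\subsection{Two estimates.}
Let $U$ be an open characteristic subgroup of $F$, and let $v=(v_1,\dots,v_r)$ be a tuple of words. Put
\[
u_i(\vp)=\vp(x_i)v_i^{-1},\qquad A_{U,v}=\{\vp\in A\mid u_i(\vp)\in U\text{ for all }i\}.
\]
For fixed $U$, the sets $A_{U,v}$ cover $A$.

\begin{prop}\label{equi}
There is a constant $C$, depending only on $U$, such that for every surjection $\beta:U\to Q$ onto a finite $p$-group and all $c_1,\dots,c_r\in Q$,
\[
\mu\{\vp\in A_{U,v}\mid\beta(u_i(\vp))=c_i\text{ for all }i\}\leq C|Q|^{-r}.
\]
\end{prop}

\begin{proof}
Let $U/U'$ be the maximal pro-$p$ quotient of $U$, and let $\bar F=F/U'$. The Frattini subgroup of $\bar F$ contains that of the finitely generated pro-$p$ normal subgroup $U/U'$, so it is open. Hence the generating $r$-tuples form a nonempty open subset $T\subset\bar F^r$. By Theorem \ref{gas}, the image of $(\vp(x_i))_i$ in any finite quotient of $\bar F$ is uniformly distributed over the generating tuples. Its image in $\bar F^r$ is therefore distributed according to the normalized restriction of the Haar measure to $T$. The map $\beta$ factors through $U/U'$, and the stated conditions define a subset of $\bar F^r$ of Haar measure $([F:U]\,|Q|)^{-r}$.
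\end{proof}

\begin{prop}\label{conj}
Let $S$ be a closed subgroup of $A$. Let $B\subset S$ be closed, invariant under conjugation by $S$, and null for the Haar measure of $S$. Then $\bigcup_{a\in A}aBa^{-1}$ is null in $A$.
\end{prop}

\begin{proof}
Let bars denote images in a finite quotient of $A$. The set $\bar B$ has at most $[\bar A:\bar S]$ conjugates, so the measure in question is at most $|\bar B|/|\bar S|$. Since $B$ is closed, the infimum of these ratios is the measure of $B$ in $S$.
\end{proof}

\section{Cohomological rigidity.}\label{s4}

\subsection{The theorem and its corollary.}

\begin{thm}\label{rigid}
Almost every $\vp\in A$ has the following property. Let $L/\Q_p$ be a finite extension, let $\rho$ and $\rho'$ be irreducible representations of $W_\vp$ over $L$, and let $\lambda\in\Qb$ be an eigenvalue of $\vp$ on $H^1(F,\rho'\otimes\rho^\vee)$. Then
\[
\wt(\lambda)-\wt(\rho')+\wt(\rho)\notin\Omega .
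\]
\end{thm}

Absolute irreducibility is not assumed. Taking $\rho'=\rho$ we obtain the solution of Problem \ref{p2}.

\begin{crl}\label{crig}
For almost every $\vp$ and every irreducible representation $\rho$ of $W_\vp$ over a finite extension of $\Q_p$, all eigenvalues of $\vp$ on $H^1(F,\rho\otimes\rho^\vee)$ are transcendental over $\Q$. In particular $H^1(F,\rho\otimes\rho^\vee)^\vp=0$.
\end{crl}

\subsection{Preparatory results.}
Let $\kappa:F\to\Gamma$ be a surjection onto a semisimple profinite group, and let $M$ be a representation of $\Gamma$ over $\Q_p$. The group
\[
A_\kappa=\{\theta\in A\mid\kappa\theta=\kappa\}
\]
acts continuously on the finite-dimensional space $H^1(F,M)$ by $c\mapsto c\circ\theta^{-1}$. For finite $\Gamma$ and free profinite $F$, the corresponding action on the relation module was determined by Bleher, Chinburg and Lubotzky, \cite[Theorem 2.1]{BCL}. We need infinite $\Gamma$ as well, but one scalar in the image will suffice.

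\begin{prop}\label{scalar}
Some $\psi\in A_\kappa$ acts on $H^1(F,M)$ as a scalar $s\in\Z_p^\times$ with $\log s\neq0$.
\end{prop}

\begin{proof}
Let $c:F\to M^h$ be a cocycle whose components represent a basis of $H^1(F,M)$. Its restriction to $N=\ker\kappa$ is an $F$-equivariant homomorphism. So $\Lambda=c(N)$ is a $\Gamma$-stable lattice in its $\Q_p$-span $V$. Modulo $V$ the cocycle $c$ factors through $\Gamma$, and is a coboundary by Proposition \ref{lie}(b). Subtracting a coboundary, which does not change $c|_N$, we may assume that $c(F)\subset V$. By compactness $p^ac(F)\subset\Lambda$ for some $a\geq2$.

Consider the homomorphisms $\alpha=(c,\kappa)$ and $\beta=((1+p^a)c,\kappa)$ from $F$ to $V\rtimes\Gamma$. Both map $N$ onto $\Lambda$, and they agree modulo $\Lambda$. Hence they have the same image, and Theorem \ref{gas} gives $\psi\in A$ with $\alpha\psi=\beta$. This $\psi$ lies in $A_\kappa$ and acts as $s=(1+p^a)^{-1}$.
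\end{proof}

Let $S_\kappa\subset A$ be the stabilizer of $\ker\kappa$. It is a closed subgroup normalizing $A_\kappa$. Since $\Out(\Gamma)$ is finite, for each $\vp\in S_\kappa$ there are $m\geq1$ and $f\in F$ such that
\begin{equation}\label{theta}
\theta=\inn(f)^{-1}\vp^m\in A_\kappa ,
\end{equation}
and one can always take $m=|\Out(\Gamma)|$.

\begin{df}
The {\bf weights of $\vp$ at $(\kappa,M)$} are the numbers $\wt(\lambda)/m$, where $\lambda$ runs through the eigenvalues of $\theta$ on $H^1(F,M)$.
\end{df}

These do not depend on $(f,m)$. Indeed, for another choice $(f',m',\theta')$, the automorphisms $\theta^{m'}$ and $(\theta')^m$ differ by some $\inn(f'')$ with $\kappa(f'')$ central in $\Gamma$. On $H^1(F,M)$ this inner automorphism acts as multiplication by $\kappa(f'')^{-1}$, which has finite order and commutes with $A_\kappa$.

\begin{prop}\label{generic}
For almost every $\vp$ there is no pair $(\kappa,M)$ as above such that $\vp\in S_\kappa$ and some weight of $\vp$ at $(\kappa,M)$ lies in $\Omega$.
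\end{prop}

\begin{proof}
By Proposition \ref{lie} we may fix $\Gamma$, $M$ and $\omega\in\Omega$. Replacing $M$ by the sum of its twists by representatives of $\Out(\Gamma)$, we may assume that its isomorphism class is invariant under $\Aut(\Gamma)$. Fix one surjection $\kappa:F\to\Gamma$, put $S=S_\kappa$ and $m=|\Out(\Gamma)|$, and let
\[
B=\{\vp\in S\mid\omega\text{ is a weight of $\vp$ at }(\kappa,M)\}.
\]
By Theorem \ref{gas}, any other surjection has the form $\kappa a$ with $a\in A$. The weights of $\vp$ at $(\kappa a,M)$ are those of $a\vp a^{-1}$ at $(\kappa,M)$. Thus it suffices to check that $B$ satisfies the hypotheses of Proposition \ref{conj}.

Put $h=\dim H^1(F,M)$. The field $\Q_p$ has finitely many extensions of degree at most $h$. So the eigenvalues of all elements of the compact group $A_\kappa$ are units in one finite extension $E$. The triples $(\vp,f,\lambda)\in S\times F\times\mathcal O_E^\times$ for which \eqref{theta} holds, $\lambda$ is an eigenvalue of $\theta$, and $\wt(\lambda)=m\omega$ form a compact set. Its projection $B$ is therefore closed.

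Let $\sigma\in S$ induce the automorphism $\alpha$ of $\Gamma$. Choose $J\in\GL(M)$ with $J\gamma=\alpha(\gamma)J$ for all $\gamma\in\Gamma$. Then $c\mapsto J\circ c\circ\sigma^{-1}$ is an automorphism of $H^1(F,M)$ which conjugates the action of each $\theta\in A_\kappa$ into that of $\sigma\theta\sigma^{-1}$. Hence $B$ is invariant under conjugation by $S$.

Take $\psi$ and $s$ from Proposition \ref{scalar}. By the previous paragraph, every $S$-conjugate of $\psi$ also acts as $s$. For $\vp\in S$ and $j\in\Z$, the element $(\vp\psi^j)^m$ is the product of $\vp^m$ and $m$ conjugates of $\psi^j$ by powers of $\vp$. So the weights of $\vp\psi^j$ are those of $\vp$ increased by $j\log s$. It follows that each $\vp$ belongs to at most $h$ of the sets $B\psi^{-j}$, $j\in\Z$. These sets have equal measure in $S$, which must therefore be zero.
\end{proof}

We call $\vp$ {\it generic} if it has the property stated in Proposition \ref{generic}. The proof of the next proposition uses Grothendieck's argument for the global monodromy theorem, see \cite[Section 1.3]{De}.

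\begin{prop}\label{mono}
Let $\vp$ be generic, let $L$ be a local field of residue characteristic $p$, and let $\rho$ be a representation of $W_\vp$ over $L$ such that $\rho|_F$ is completely reducible over $\bar L$. Then the identity component $\mathbf J$ of the Zariski closure of $\rho(F)$ is a semisimple algebraic group. If $L$ has characteristic zero, then $\rho(F)$ is a semisimple profinite group.
\end{prop}

\begin{proof}
We first show that, for an open characteristic subgroup $U$ and $m\geq1$, no nonzero homomorphism $U\to\Q_p$ is fixed by $\vp^m$. We may assume that $\vp^m$ acts trivially on $F/U$. Shapiro's isomorphism
\[
H^1(F,\Q_p[F/U])\cong\Hom(U,\Q_p)
\]
then commutes with composition with $\vp^{m}$. A fixed vector would make $0$ a weight of $\vp$ at $(F\to F/U,\Q_p[F/U])$, which is excluded.

The group $\mathbf J$ is reductive. The element $\rho(\tau)$ normalizes the maximal central torus of $\mathbf J$, and permutes the finitely many characters of this torus occurring in $\rho$. So some power $\rho(\tau)^m$ centralizes the torus, and hence fixes all characters of $\mathbf J$. Suppose that $\mathbf J$ has a nontrivial character $\chi$, defined over a finite extension of $L$. Choose an open characteristic subgroup $U$ with $\rho(U)\subset\mathbf J(L)$. Then $\rho(U)$ is Zariski dense in $\mathbf J$, so $\chi\rho(U)$ is infinite. It is also abelian, finitely generated and virtually pro-$p$, so it maps onto $\Z_p$. The resulting homomorphism $U\to\Z_p$ is fixed by $\vp^m$, a contradiction. Thus $\mathbf J$ is semisimple.

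In characteristic zero we apply this to $\rho$ viewed as a representation over $\Q_p$. The Lie algebra of $\mathbf J$ is then the algebraic hull of the Lie algebra of $\rho(F)$. The two have the same derived algebra, by \cite[Corollary 7.9]{Bo}, so they coincide.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}.}
Let $\vp$ be generic. Put $\varrho=\rho\oplus\rho'$, $\Gamma=\varrho(F)$, $\kappa=\varrho|_F$ and $g=\varrho(\tau)$. By Clifford's theorem and Proposition \ref{mono}, the group $\Gamma$ is semisimple.

Since $\Out(\Gamma)$ is finite, we have $g^m=\gamma z$ for some $m\geq1$, where $\gamma\in\Gamma$ and $z$ centralizes $\Gamma$. The commutator $gzg^{-1}z^{-1}=g\gamma^{-1}g^{-1}\gamma$ lies in the finite centre of $\Gamma$. After multiplying $m$ by the order of the centre, we may therefore assume that $z$ also commutes with $g$. Write $\gamma=\varrho(f)$ with $f\in F$, so that $z=\varrho(f^{-1}\tau^m)$.

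By Schur's lemma, $\rho(f^{-1}\tau^m)$ lies in a division algebra over $L$. Its eigenvalues are thus conjugate over $L$ and have the same weight. As $\det\rho(f)$ is a root of unity by Proposition \ref{lie}(a), this weight is $m\wt(\rho)$. The same applies to $\rho'$. Hence all eigenvalues of $z$ on $V=\rho'\otimes\rho^\vee$ have weight $m(\wt(\rho')-\wt(\rho))$.

The automorphism $\theta=\inn(f)^{-1}\vp^m$ lies in $A_\kappa$. On $H^1(F,V)$ the element $\tau^m$ acts in the same way as $f^{-1}\tau^m$, that is, by
\[
c\mapsto z\circ c\circ\theta^{-1}.
\]
This is a product of two commuting operators. So $\lambda^m=\lambda_1\lambda_2$, where $\lambda_1$ is an eigenvalue of $z$ on $V$ and $\lambda_2$ is an eigenvalue of $\theta$ on $H^1(F,V)$. The number $\lambda_2$ remains an eigenvalue when $V$ is viewed over $\Q_p$. Therefore
\[
\wt(\lambda)-\wt(\rho')+\wt(\rho)=\wt(\lambda_2)/m
\]
is a weight of $\vp$ at $(\kappa,V)$, and does not lie in $\Omega$.
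\qed

\section{The analogue of the conjecture of de Jong.}\label{s5}

\subsection{The statement.}
The following theorem solves Problem \ref{p1}. It needs no irreducibility assumption.

\begin{thm}\label{dejong}
For almost every $\vp\in A$, every representation of $W_\vp$ over every local field of characteristic $p$ has finite image on $F$.
\end{thm}

\subsection{Counting residue classes.}
Let $K=\F_q((t))$, where $q$ is a power of $p$, and let $O=\F_q[[t]]$. We give $K^m$ the maximum norm $\|\cdot\|$. A {\it ball of level $k$} is a coset of $t^kO^m$. For a bounded set $Y\subset K^m$, let $N_k(Y)$ be the number of balls of level $k$ which meet $Y$.

Over $\Q_p$ the next estimate is due to Serre, \cite{Se1}, and was refined by Oesterl\'e, \cite{Oe}. We need it in characteristic $p$, for schemes which may be nowhere smooth, so we include a proof.

\begin{prop}\label{count}
Let $X$ be a closed subscheme of $\mathbb A^m_K$ of dimension at most $\delta$, and let $Y\subset X(K)$ be bounded. Then there is a constant $C$ with $N_k(Y)\leq Cq^{k\delta}$ for all $k\geq0$.
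\end{prop}

\begin{proof}
First let $f$ be a nonzero polynomial of degree at most $D$ in $\delta+1$ variables. We claim that
\begin{equation}\label{hyp}
N_k(\{f=0\}\cap O^{\delta+1})\leq Dq^{k\delta}.
\end{equation}
For a ball $b=y+t^jO^{\delta+1}$, scale $f(y+t^jZ)$ to a primitive polynomial over $O$. Let $f_b$ be its reduction modulo $t$, and let $d(b)=\deg f_b$. If $b$ contains a zero of $f$, then $d(b)\geq1$. The balls $b'\subset b$ of level $j+1$ correspond to the points of $\F_q^{\delta+1}$. If $f_b$ has multiplicity $e$ at such a point, then $d(b')\leq e$: after recentring and substituting $tZ$ for $Z$, some coefficient has valuation $e$, while all coefficients in degrees above $e$ have larger valuation. The sum of these multiplicities is at most $q^\delta d(b)$, by the Schwartz--Zippel lemma with multiplicities, \cite{DKSS}. So $\sum_{b'}d(b')\leq q^\delta d(b)$, and \eqref{hyp} follows by induction on $k$.

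The polynomials of degree at most $D$ span a subspace of $K[X]$ whose dimension is bounded by a constant times $D^\delta$. Fix $D$ so large that this dimension is less than $\binom{D+\delta+1}{\delta+1}$. Then the image of $X(K)$ under any affine map to $K^{\delta+1}$ lies in a hypersurface of degree at most $D$.

Let $M_k\leq q^{km}$ be the maximum of $N_k(Y')$ over all sets
\[
Y'=O^m\cap t^{-j}(X(K)-y),\qquad j\in\Z,\quad y\in K^m.
\]
It is enough to bound $M_kq^{-k\delta}$. Put $s_k=\sum_{i=0}^kM_iq^{-i(\delta+1)}$. Let $\bar Y\subset(O/t^k)^m$ be the reduction of a set $Y'$ attaining $M_k$, and let $T:(O/t^k)^m\to(O/t^k)^{\delta+1}$ be a uniformly random linear map.

Fix $y\in\bar Y$ and $0\leq i\leq k$. At most $M_i$ elements $y'\in\bar Y$ are such that $y-y'$ has valuation $k-i$, where zero is given valuation $k$. For each of them $Ty=Ty'$ with probability $q^{-i(\delta+1)}$. Hence for some $T$ there are at most $M_ks_k$ ordered pairs $(y,y')$ in $\bar Y$ with $Ty=Ty'$. On the other hand $|T\bar Y|\leq Dq^{k\delta}$ by \eqref{hyp}, so by the Cauchy--Schwarz inequality there are at least $M_k^2/(Dq^{k\delta})$ such pairs. Thus
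\[
M_k\leq Dq^{k\delta}s_k .
\]
This gives $(1-Dq^{-k})s_k\leq s_{k-1}$. Since $\sum_kq^{-k}$ converges, the sequence $s_k$ is bounded, and the proposition follows.
\end{proof}

\subsection{Large homomorphisms.}
Let $H$ be a connected semisimple adjoint group over $K$ of dimension $d>0$, and let $\pi:\tH\to H$ be its simply connected cover. The affine algebraic group $G=\Aut(H)$ has identity component $H$. It acts on $\tH$, and $\pi$ is equivariant.

\begin{df}
A homomorphism $\rho:F\to G(K)$ is {\bf large} if $\rho(F)$ contains the image under $\pi$ of an open subgroup of $\tH(K)$. It is {\bf $\vp$-invariant} if $\rho\vp=g\rho g^{-1}$ for some $g\in G(K)$.
\end{df}

When $\pi$ is inseparable, a large image need not be open in $G(K)$. For this reason the count below is carried out in $\tH$.

\begin{prop}\label{countable}
Fix $K$ and $H$. For almost every $\vp$, the large $\vp$-invariant homomorphisms $F\to G(K)$ form at most countably many $G(K)$-conjugacy classes.
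\end{prop}

\begin{proof}
Embed $\tH\rtimes G$ as a closed subgroup of some $\SL_m$. For $k\geq1$, let $H_k\subset H(K)$ and $\tH_k\subset\tH(K)$ consist of the integral matrices congruent to $1$ modulo $t^k$. These are open pro-$p$ subgroups. Since $H$ and $\tH$ are smooth of dimension $d$, the indices $[H_1:H_k]$ and $[\tH_1:\tH_k]$ are bounded below by a positive constant times $q^{kd}$.

\smallskip\noindent{\it Step 1. Lifting to $\tH$.}
Let $\rho$ be large and $\Gamma=\rho(F)$. Since $\pi$ is finite, it is proper on $K$-points. So $\pi(\tH(K))$ is a closed normal subgroup of $H(K)$. The quotient embeds in $H^1_{\rm fppf}(K,\ker\pi)$, and is therefore abelian of finite exponent. The group $\Gamma\cap H(K)$ is open in $\Gamma$, hence finitely generated. It follows that $\Gamma\cap\pi(\tH(K))$ is open in $\Gamma$.

The subgroup $\pi^{-1}(\Gamma)\subset\tH(K)$ is compact, and it is open because $\rho$ is large. So for large $k$ the map $\pi$ takes $\tH_k$ isomorphically onto an open subgroup of $\Gamma$. Consequently there are an open characteristic subgroup $U\subset F$, an open subgroup $P\subset\tH_1$, and a surjective homomorphism $\tilde\rho:U\to P$ with $\pi\tilde\rho=\rho|_U$.

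\smallskip\noindent{\it Step 2. A variety containing the solutions.}
Fix $U$, $P$, a tuple of words $v$, and a positive integer $R$. For $\vp\in A_{U,v}$, a {\it solution} is a triple $(\rho,\tilde\rho,g)$, consisting of a homomorphism $\rho:F\to G(K)$, a surjective homomorphism $\tilde\rho:U\to P$ and an element $g\in G(K)$, such that
\[
\pi\tilde\rho=\rho|_U,\qquad\rho\vp=g\rho g^{-1},\qquad\|g\|\leq R,\qquad\|\rho(x_i)\|\leq R\ \text{ for all }i.
\]
There are countably many choices of $(U,P,v,R)$. By Step 1 it suffices to prove that, for almost every $\vp\in A_{U,v}$, only finitely many conjugacy classes of $\rho$ occur in solutions. The constants below may depend on the fixed data, but not on $\vp$, on $k$, or on a solution.

Choose words $w_1,\dots,w_s$ generating $U$. Let $X\subset G^r\times G\times\tH^s\times\tH^r$ be the closed subscheme of those $(a,g,b,c)$ which satisfy
\[
\pi(b_j)=w_j(a)\quad(1\leq j\leq s),\qquad \pi(c_i)\,v_i(a)=ga_ig^{-1}\quad(1\leq i\leq r).
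\]
It is finite over $G^r\times G$, so $\dim X\leq(r+1)d$. We regard $X$ as a closed subscheme of an affine space of tuples of matrices. Let $Y\subset X(K)$ be the bounded set on which $\|a_i\|,\|g\|\leq R$ and $b_j,c_i\in P$. A solution for $\vp$ determines the point of $Y$ with
\[
a_i=\rho(x_i),\qquad b_j=\tilde\rho(w_j),\qquad c_i=\tilde\rho(u_i(\vp)).
\]
Let $Y_\vp\subset Y$ be the set of all points obtained in this way.

\smallskip\noindent{\it Step 3. The upper bound.}
Let $P(k)$ be the image of $P$ in $\SL_m(O/t^k)$. It is a $p$-group of order at least a positive constant times $q^{kd}$. A ball $\mathcal B$ of level $k$ meeting $Y$ determines elements $\bar b_j,\bar c_i\in P(k)$. There is at most one homomorphism $\beta:U\to P(k)$ with $\beta(w_j)=\bar b_j$ for all $j$. If it exists and is surjective, put
\[
E_{\mathcal B}=\{\vp\in A_{U,v}\mid\beta(u_i(\vp))=\bar c_i\text{ for all }i\}.
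\]
Otherwise put $E_{\mathcal B}=\emptyset$. If $\mathcal B$ meets $Y_\vp$, then $\vp\in E_{\mathcal B}$.

Let $Z_k(\vp)$ be the number of these balls with $\vp\in E_{\mathcal B}$. This function is measurable, and $N_k(Y_\vp)\leq Z_k(\vp)$. Propositions \ref{count} and \ref{equi} give
\[
\int_{A_{U,v}}Z_k\,d\mu\leq Cq^{k(r+1)d}\,q^{-krd}=Cq^{kd}.
\]
By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{k\to\infty}q^{-kd}N_k(Y_\vp)<\infty\quad\text{for almost every }\vp\in A_{U,v}.
\end{equation}

\smallskip\noindent{\it Step 4. The lower bound.}
Choose $e\geq1$ with $\tH_e\subset P$. For $h\in H_e$ and $y\in P$ we have $hyh^{-1}y^{-1}\in\tH_e$, so $H_e$ normalizes $P$. Conjugation by $H_e$ also preserves norms. It therefore takes solutions to solutions, and $H_e$ acts on $Y_\vp$ by isometries. At a point of $Y_\vp$ the elements $b_j$ generate $P$. Hence each orbit meets at least $[H_e:C_k]$ balls of level $k$, where $C_k$ is the kernel of the action of $H_e$ on $P(k)$.

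The group $P$ is Zariski dense in the smooth group $\tH$, on which the group scheme $H$ acts faithfully. By the noetherian property, there are $y_1,\dots,y_l\in P$ whose common scheme-theoretic stabilizer in $H$ is trivial. The orbit map $H\to\tH^l$ of this tuple is then an immersion. Since $H_e$ is compact, we get
\[
\|h-1\|\leq C'\max_i\|hy_ih^{-1}-y_i\|\qquad\text{for all }h\in H_e.
\]
Thus $C_k\subset H_{k-k_0}$ for a constant $k_0$ and all large $k$. It follows that there is $\varepsilon>0$ such that, for large $k$, every $H_e$-orbit in $Y_\vp$ meets at least $\varepsilon q^{kd}$ balls of level $k$.

Suppose that $\vp$ has $n$ solutions with pairwise nonconjugate $\rho$. Their orbits are disjoint compact sets, so for large $k$ no ball of level $k$ meets two of them. The limit inferior in \eqref{fatou} is then at least $n\varepsilon$. Hence $n$ is bounded for almost every $\vp$.
\end{proof}

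\begin{prop}\label{none}
For almost every $\vp$ there is no large $\vp$-invariant homomorphism, for any $K$ and $H$.
\end{prop}

\begin{proof}
There are countably many pairs $(K,H)$ up to isomorphism. Indeed, $K$ has countably many finite separable extensions, by Krasner's lemma, and hence countably many quasi-split adjoint groups. Each of these has finitely many inner forms, because $H^1(K,H)$ is finite for semisimple $H$, see \cite{BT} and \cite[III.4.3]{Se2}. We may therefore assume that $\vp$ satisfies the conclusion of Proposition \ref{countable} for all pairs.

Suppose that $\rho:F\to G(K)$ is large and $\vp$-invariant. Let $f\in F$, and let $a\in K$ be a coefficient of the characteristic polynomial of $\rho(f)$ on the Lie algebra of $H$. The continuous $\F_q$-automorphisms $\sigma$ of $K$ form an uncountable group, since $t$ may be sent to any uniformizer. Base change along $\sigma$ gives a group $H^\sigma$ and a large $\vp$-invariant homomorphism $\rho^\sigma:F\to\Aut(H^\sigma)(K)$, for which the corresponding coefficient is $\sigma(a)$. This coefficient is unchanged by conjugation and by $K$-isomorphisms of the algebraic group. So $a$ has countably many images $\sigma(a)$.

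If $a\notin\F_q$, then $K$ is finite over the closure of $\F_q(a)$. In that case the stabilizer of $a$ is finite and its orbit is uncountable. Thus all these coefficients lie in $\F_q$. But $\rho(F)\cap H(K)$ is Zariski dense in the connected group $H$, so the characteristic polynomial of the adjoint representation is constant on $H$. This is impossible, because a maximal torus of $H$ has nontrivial roots.
\end{proof}

\subsection{Pink's theorem.}
Let $\mathcal L$ be a finite product of local fields. Let $\mathcal G$ be an absolutely simple adjoint group over $\mathcal L$, that is, one such group over each factor. Let $\Gamma\subset\mathcal G(\mathcal L)$ be a compact subgroup which is Zariski dense in each factor.

A {\it model} is a triple $(E,\mathcal H,\iota)$ of the following kind: $E\subset\mathcal L$ is a closed semisimple subring over which $\mathcal L$ is a finite module, $\mathcal H$ is an absolutely simple adjoint group over $E$, and $\iota:\mathcal H\times_E\mathcal L\to\mathcal G$ is an isogeny with nonzero derivative in each factor, such that $\Gamma\subset\iota(\mathcal H(E))$. An isogeny of adjoint groups is finite and purely inseparable, so $\iota$ is a closed topological embedding on $\mathcal H(E)$. A model is {\it minimal} if every model of $(E,\mathcal H,\iota^{-1}(\Gamma))$ has ring $E$ and has an isomorphism as its isogeny.

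\begin{thm}\label{pink}{\rm (\cite[Theorem 0.2]{Pi}).}
A minimal model $(E,\mathcal H,\iota)$ exists. The ring $E$ is unique, and $(\mathcal H,\iota)$ is unique up to a unique isomorphism. Moreover, $\iota^{-1}(\Gamma)$ contains the image of an open subgroup of $\widetilde{\mathcal H}(E)$, where $\widetilde{\mathcal H}$ is the simply connected cover of $\mathcal H$.
\end{thm}

\subsection{Proof of Theorem \ref{dejong}.}
Let $\vp$ be generic and satisfy the conclusion of Proposition \ref{none}. Let $\rho$ be a representation of $W_\vp$ over a local field $L$ of characteristic $p$. After a finite extension of $L$, its composition factors are absolutely irreducible. If each of them has finite image on $F$, then an open subgroup of $F$ acts by unitriangular matrices. The image of this subgroup is finitely generated, nilpotent and of finite exponent, hence finite. So it suffices to derive a contradiction when $\rho$ is absolutely irreducible and $\rho(F)$ is infinite.

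By Clifford's theorem and Proposition \ref{mono}, the identity component $\mathbf J$ of the Zariski closure of $\rho(F)$ is a nontrivial semisimple group. Enlarge $L$ so that it is split. Its adjoint quotient is then a product of $l\geq1$ absolutely simple groups, which we view as one group $\mathcal G$ over $\mathcal L=L^l$. The subgroup $U=F\cap\rho^{-1}(\mathbf J(L))$ is open in $F$ and normal in $W_\vp$. Let $\eta:U\to\mathcal G(\mathcal L)$ be induced by $\rho$. The group $\Gamma=\eta(U)$ is compact and Zariski dense in each factor. Let $(E,\mathcal H,\iota)$ be its minimal model.

For $y\in W_\vp$, conjugation by $\rho(y)$ induces a permutation of the factors of $\mathcal L$, together with an automorphism of $\mathcal G$ which is semilinear over this permutation and preserves $\Gamma$. It carries the minimal model to a minimal model. By the uniqueness in Theorem \ref{pink}, it preserves $E$ and induces a unique semilinear automorphism of $\mathcal H$ compatible with $\iota$. We obtain an action of $W_\vp$ on $(E,\mathcal H)$, and the action on $E$ factors through a finite group. By uniqueness again, an element $u\in U$ acts trivially on $E$, and on $\mathcal H$ by conjugation by $\iota^{-1}\eta(u)$.

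Let $E_1$ be the product of the factors of $E$ in one $W_\vp$-orbit, and let $K\subset E_1$ be the ring of invariants. Projection identifies $K$ with the fixed field of a finite group acting on any one factor of $E_1$. So $K$ is a local field of characteristic $p$, and $E_1$ is a finite \'etale $K$-algebra. Let $H$ be the Weil restriction of $\mathcal H_{E_1}$ to $K$. It is a nontrivial connected semisimple adjoint group, and its simply connected cover is the Weil restriction of $\widetilde{\mathcal H}_{E_1}$.

Automorphisms of $\mathcal H_{E_1}$ which are semilinear over $K$-automorphisms of $E_1$ induce $K$-automorphisms of $H$. Hence we get a homomorphism
\[
\rho_1:W_\vp\to\Aut(H)(K).
\]
On $U$ it equals $\iota^{-1}\eta$ followed by the projection onto $\mathcal H(E_1)=H(K)$. So $\rho_1|_F$ is continuous, and it is large by Theorem \ref{pink}. It is $\vp$-invariant, with $g=\rho_1(\tau)$. This contradicts the choice of $\vp$.
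\qed

\section{Finiteness and lifting.}\label{s6}

\subsection{Finiteness of the set of irreducible representations.}
For curves, the counterpart of the next statement follows from \cite{La}.

\begin{crl}\label{fin}
Let $F$ be a free pro-$p$ group of finite rank. For almost every $\vp$ and every $n$, the group $W_\vp$ has finitely many irreducible $n$-dimensional representations over $\Qb$, up to isomorphism and twisting by characters of $W_\vp/F$.
\end{crl}

\begin{proof}
Let $\vp$ satisfy the conclusion of Theorem \ref{dejong}. If irreducible representations $\rho,\rho'$ have isomorphic restrictions to $F$, then an eigenvector of $\tau$ in $\Hom_F(\rho,\rho')$ identifies $\rho'$ with a twist of $\rho$. So it suffices to show that finitely many restrictions occur. They are completely reducible by Clifford's theorem.

We use two facts about Chenevier's determinants, \cite[Theorem 2.12 and Section 3.1]{Ch}. Over an algebraically closed field, a determinant comes from a unique completely reducible representation of the abstract group. The determinant of the trivial $n$-dimensional representation of $F$ over $\F_p$ has a universal deformation ring $R$, which is complete, local, noetherian, and topologically generated over $\Z_p$ by coefficients of characteristic polynomials.

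Let $R_\vp$ be the largest quotient of $R$ over which the universal determinant is $\vp$-invariant. Since $F$ is pro-$p$, each restriction in question is determined by a homomorphism $R_\vp\to\Qb$. It remains to prove that $R_\vp/p$ is finite, for then $R_\vp$ is a finite $\Z_p$-module.

If it is not, normalizing a one-dimensional integral quotient gives a local homomorphism $R_\vp\to k[[t]]$ with infinite image, where $k$ is a finite field. Let $D$ be the resulting determinant over $L=k((t))$. It comes from a representation $\varrho=\bigoplus_i\varrho_i^{m_i}$ of the abstract group $F$ over $\bar L$, with distinct irreducible $\varrho_i$. By uniqueness $\varrho\vp\cong\varrho$.

We check that $\varrho$ is continuous and defined over a finite extension of $L$. The map $\bar L[F]\to\prod_i\End(\varrho_i)$ is onto. If $y$ maps to a matrix unit in the $i$th factor, then
\[
D(1+Tfy)=\bigl(1+T\tr\varrho_i(fy)\bigr)^{m_i}\qquad(f\in F).
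\]
The coefficients of the left side are continuous functions of $f$ with values in a finite extension of $L$. Write $m_i=p^am'$ with $p\nmid m'$. The coefficient of $T^{p^a}$ on the right is $m'(\tr\varrho_i(fy))^{p^a}$. Hence every matrix entry of $\varrho_i$ is continuous, with values in a finite extension of $L$.

Thus $\varrho$ extends to a representation of $W_\vp$ over a local field, and $\varrho(F)$ is finite. The coefficients of its characteristic polynomials are then algebraic over $\F_p$, so they lie in $k$. The image of $R_\vp$ is therefore contained in $k$, a contradiction.
\end{proof}

\subsection{Deformation rings.}
We return to arbitrary $\Sigma$. Let $k$ be a finite field of characteristic $p$, with ring of Witt vectors $\mathcal O$. Let $\bar\rho:F\to\GL_n(k)$ be absolutely irreducible, with $\bar\rho\vp\cong\bar\rho$. Its universal deformation ring $R$ is topologically generated over $\mathcal O$ by traces. Since $F$ is projective, $R=\mathcal O[[X_1,\dots,X_h]]$, see \cite{Ma}. The automorphism $\vp$ acts on $R$, and the $\vp$-invariant deformations are classified by
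\[
R_\vp=R/(\vp X_1-X_1,\dots,\vp X_h-X_h).
\]
The first part of the following proof is modelled on \cite[Section 3]{dJ}.

\begin{crl}\label{lift}
For almost every $\vp$ and every $\bar\rho$ as above, $R_\vp$ is a reduced complete intersection, finite and flat over $\mathcal O$. In particular, $\bar\rho$ has a lift to characteristic zero which extends to $W_\vp$.
\end{crl}

\begin{proof}
Let $\vp$ satisfy the conclusions of Theorems \ref{rigid} and \ref{dejong}. A local homomorphism $R_\vp\to k'[[t]]$, with $k'$ finite, gives a representation of $F$ which extends to $W_\vp$. Its image is finite, so its traces lie in $k'$, and so does the image of $R_\vp$. As in the previous proof, $R_\vp/p$ is therefore finite. Thus $p$ and the elements $\vp X_i-X_i$ form a system of parameters in the regular local ring $R$, and hence a regular sequence in any order. So $R_\vp$ is a complete intersection, finite and flat over $\mathcal O$. It is nonzero, which gives the lift.

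Suppose that $R_\vp$ is not reduced. Then neither is $R_\vp[1/p]$. So there are a finite extension $L/\Q_p$ and an $\mathcal O$-algebra homomorphism $R_\vp\to L[\epsilon]/(\epsilon^2)$ whose image is not contained in $L$. The corresponding representation extends to $W_\vp$. Write the extension as $(1+\epsilon c)\rho$, where $\rho$ is irreducible and $c$ is a cocycle of $W_\vp$ with values in $\rho\otimes\rho^\vee$. The class of $c|_F$ is $\vp$-invariant, so it vanishes by Corollary \ref{crig}. The traces of all elements of $F$ then lie in $L$, a contradiction.
\end{proof}

\subsection{Remarks.}
1. Theorem \ref{dejong} does not extend to characteristic zero. Let $F$ be free profinite of rank at least two, let $p\geq7$, and let $\bar\rho:F\to\SL_2(\F_p)$ be surjective. The automorphisms fixing $\bar\rho$ form an open subgroup of $A$, and for almost all of them Corollary \ref{lift} provides a lift. It has infinite image on $F$, since no finite subgroup of $\GL_2(\Qb)$ has the composition factor ${\rm PSL}_2(\F_p)$.

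2. One prediction of the Langlands correspondence fails for random Weil groups. In Theorem \ref{known}(b) the eigenvalues of the Frobenius differ from $1$ because they are algebraic numbers of complex absolute value greater than $1$. For random $\vp$ they are transcendental, by Corollary \ref{crig}.

3. The proofs use the freeness of $F$ through Theorem \ref{gas}. We make no claim about random automorphisms of completions of closed surface groups.

\end{document}
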